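\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\pH}{\mathcal{H}}
\newcommand{\pO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Quaternionic mutually unbiased bases]
{On the sharpness of the bound $2n+1$ for quaternionic mutually unbiased bases}
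\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chterental and \DJ okovi\'c proved that $\bH^n$ has at most $2n+1$ mutually unbiased bases (MUB). We show that this bound has the right order of magnitude for every fixed odd part of $n$. If $m$ is odd and $n=2^km\ge 64m^{12}$, we construct more than $n/(4m^6)$ MUB in $\bH^n$. For $m=1$ the bound itself is attained, which extends Kantor's result for powers of $4$, and for $n=4$ it is attained in uncountably many inequivalent ways. We also prove that the maximum is never $2n$, and that the bound drops to $2n-1$ for integral MUB when $n\equiv 3\pmod 4$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\bH=\bC\oplus\bC\qj$ be the algebra of quaternions. For $n\ge2$ we regard $\bH^n$ as a right vector space with inner product $\langle x|y\rangle=\sum_i\bar x_iy_i$. Orthonormal bases of $\bH^n$ are called \emph{mutually unbiased bases} (MUB) if $|\langle x|y\rangle|^2=1/n$ whenever $x$ and $y$ belong to different bases. We write a basis as the columns of a symplectic matrix, i.e., a quaternionic matrix $A$ with $A^*A=I$. Two sets of MUB are \emph{equivalent} if some symplectic matrix carries one to the other, up to reordering and multiplication of the vectors by unit quaternions. Let $M(n)$ be the largest size of a set of MUB in $\bH^n$.

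Chterental and \DJ okovi\'c \cite{CD} proved that $M(n)\le 2n+1$. A set of $2n+1$ MUB is \emph{complete}, and they showed that $\bH^2$ has exactly one complete set up to equivalence. Kantor's quaternionic Kerdock line-sets \cite{K} give complete sets when $n$ is a power of $4$. These are the only cases of equality recorded in the recent survey \cite[Section 9.3]{MW}.

In the other dimensions, the lower bounds known to us come from the inclusion $\bC^n\subset\bH^n$. There are $n+1$ complex MUB if $n$ is a prime power \cite{WF}. Otherwise one has tensor products \cite{KR}, the Latin square construction of Wocjan and Beth \cite{WB}, and the recent constructions of C\'ardenes Wuttig and Tindall \cite{CT}. Each of these gives $O(\sqrt n)$ bases. For $n=3\cdot2^k$ with $k\geq4$, for instance, the number obtained in \cite{CT} is six.

In section \ref{complete} we show that $M(n)=2n+1$ for every power of $2$ (Theorem \ref{twopower}). The proof is a short deduction from the complex case. We also find that the uniqueness which holds in $\bH^2$ fails in $\bH^4$, where complete sets form a continuum.

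Section \ref{oddpart} contains our main result, Theorem \ref{main}. For every odd $m$ and every $n=2^km\ge64m^{12}$,
\begin{equation}\label{mainineq}
\frac{n}{4m^6}<M(n)\le 2n+1 .
\end{equation}
Thus the bound of \cite{CD} is sharp up to a constant factor along every sequence $m,2m,4m,\ldots$, with no arithmetic condition on $m$. The bases are given by explicit formulas in terms of a real Hadamard matrix.

In section \ref{near} we strengthen the upper bound. Any $2n$ MUB in $\bH^n$ can be completed, so that either $M(n)=2n+1$ or $M(n)\le2n-1$. This is the quaternionic counterpart of a theorem of Weiner \cite{W}. For $n\equiv3\pmod4$ we prove the bound $2n-1$ under an integrality hypothesis.

We do not determine $M(n)$ exactly for any $n$ other than a power of $2$, and the constant in (\ref{mainineq}) depends on $m$. The questions which remain are collected in section \ref{openp}.

\section{Complete MUB}\label{complete}

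Let $K$ be the field with $N=2^r$ elements, let $\tr:K\to\bF_2$ be the trace, and put $e(x)=(-1)^{\tr x}$. Note that $e(x^2)=e(x)$. The field $K$ has a basis $\theta_1,\ldots,\theta_r$ over $\bF_2$ such that $\tr(\theta_i\theta_j)=\delta_{ij}$, see \cite{SL}. Define $\chi(x)=\qi^{w(x)}$, where $w(x)$ is the number of nonzero coordinates of $x$ in this basis. Then
\begin{equation}\label{chi}
\chi(x+y)=\chi(x)\chi(y)e(xy),\qquad \bar\chi(x)=\chi(x)e(x).
\end{equation}
The sum $\Gamma=\sum_{x\in K}\chi(x)$ equals $(1+\qi)^r$, and so $|\Gamma|^2=N$.

The following is the usual computation behind complex MUB in dimension $2^r$ (compare \cite{WF,CCKS}). We will need the phase of the sum as well as its modulus.

\begin{lemma}\label{gauss}
Let $\sigma,\tau,b\in K$ and assume that $\delta=\sigma+\tau\ne0$. There exists $\beta\in K$ such that, for all $z\in K$,
\[
\sum_{x\in K}\bar\chi(\tau x)\chi(\sigma x)e(bx+z\delta x)=\Gamma\bar\chi(z+\beta).
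\]
\end{lemma}
\begin{proof}
Let $\rho^2=\tau\delta$. As $\sigma x=\tau x+\delta x$, formula (\ref{chi}) gives
\[
\bar\chi(\tau x)\chi(\sigma x)=\chi(\delta x)e(\tau\delta x^2)=\chi(\delta x)e(\rho x).
\]
Put $\beta=(b+\rho)/\delta$ and substitute $y=\delta x$. The sum becomes
\[
\sum_y\chi(y)e((z+\beta)y)=\bar\chi(z+\beta)\sum_y\chi(y+z+\beta)=\Gamma\bar\chi(z+\beta).\qedhere
\]
\end{proof}

\begin{theorem}\label{twopower}
If $n=2^k$ with $k\ge1$, then $M(n)=2n+1$.
\end{theorem}
\begin{proof}
Take $N=2n$, and let $\bC^K$ have its standard inner product $(f,g)$. For each $\sigma\in K$ the functions
\[
f_{\sigma,b}(x)=N^{-1/2}\chi(\sigma x)e(bx),\qquad b\in K,
\]
form an orthonormal basis. By Lemma \ref{gauss}, these bases and the standard basis are $2n+1$ complex MUB.

Choose $c\in K$ with $\tr c=1$ and define $(Jf)(x)=e(cx)\overline{f(x+1)}$. The operator $J$ is antiunitary and $J^2=-1$. Hence $Jf\perp f$ for all $f$, and $\bC^K$ has an orthonormal basis $u_1,Ju_1,\ldots,u_n,Ju_n$. This basis identifies $\bC^K$ with $\bH^n$ in such a way that $J$ is right multiplication by $\qj$ and
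\begin{equation}\label{twoterms}
|\langle f|g\rangle|^2=|(f,g)|^2+|(Jf,g)|^2.
\end{equation}
Clearly $J$ permutes the coordinate lines of $\bC^K$. By (\ref{chi}) we also have
\[
Jf_{\sigma,b}=\bar\chi(\sigma)e(b)f_{\sigma,\,b+c+\sigma+\sigma^2}.
\]
So $J$ splits the $2n$ lines of each complex basis into $n$ pairs. Keep one vector from each pair. For two distinct vectors kept from the same basis, both terms in (\ref{twoterms}) vanish. For vectors from different bases, both terms equal $1/(2n)$. We have obtained $2n+1$ MUB in $\bH^n$.
\end{proof}

\begin{remark}
For even $k$ the theorem is due to Kantor \cite{K}. We have not found the case of odd $k$ stated, but the argument is close to his, and to Gow's passage from complex MUB to orthogonal decompositions of symplectic Lie algebras \cite{G}.
\end{remark}

In the next proof, and again in section \ref{near}, we use the identities
\begin{equation}\label{quatid}
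\sum_u u z\bar u=4\re z,\qquad \sum_u uzu=-2\bar z\qquad(z\in\bH),
\end{equation}
where $u$ runs over $1,\qi,\qj,\qk$.

\begin{theorem}\label{four}
There are uncountably many inequivalent complete sets of MUB in $\bH^4$.
\end{theorem}
\begin{proof}
For a unit quaternion $p$, let $x_p\in\bR^4$ be the column of its coordinates, and let
\[
y_p=\tfrac12(p,\,p\qi,\,p\qj,\,p\qk)^T,\qquad z_p=\tfrac12(p,\,-p\qi,\,-p\qj,\,-p\qk)^T.
\]
By (\ref{quatid}), $\langle x_p|x_q\rangle=\langle y_p|y_q\rangle=\langle z_p|z_q\rangle=\re(\bar pq)$, and
\begin{equation}\label{cross}
\langle x_o|y_p\rangle=\tfrac12po,\qquad \langle y_p|z_q\rangle=-\tfrac12\bar qp,\qquad \langle z_q|x_o\rangle=\tfrac12o\bar q.
\end{equation}
Let $\omega=\frac12(-1+\qi+\qj+\qk)$. The sets $B_s=\{1,\qi,\qj,\qk\}\omega^s$, $s=0,1,2$, are three real MUB of $\bH=\bR^4$. Consequently, for every unit quaternion $g$, the nine sets
\[
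\{x_p\}_{p\in B_s},\qquad \{y_p\}_{p\in B_s},\qquad \{z_{gp}\}_{p\in B_s}\qquad(s=0,1,2)
\]
are MUB in $\bH^4$.

As $x,y,z$ range over the vectors of a set of MUB, the numbers $\re(\langle x|y\rangle\langle y|z\rangle\langle z|x\rangle)$ form a finite set which depends only on the equivalence class. By (\ref{cross}) the triple $x_1,y_1,z_g$ gives $-\frac18\re(g^2)$, and this takes every value in $[-\frac18,\frac18]$ as $g$ varies.
\end{proof}

\section{Dimensions with a Given Odd Part}\label{oddpart}

Our bases will be obtained by multiplying the rows of one real Hadamard matrix by unit quaternions. Over $\bC$, bases of this shape are used in \cite{CT}. We start from a Hadamard matrix of order $h$ and write $h=D+\ell$, where $D$ is a power of $2$ and $0\le\ell<D$. Every inner product between two of the bases will have a component in $\bC$ carrying the fraction $D/h$ of its squared norm, and a component in $\bC\qj$ carrying the fraction $\ell/h$.

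We need two lemmas. The first one deals with the arbitrary integer $\ell$. For a function $Z:\bF_2^d\to\bC$ we write $\hat Z(\lambda)=\sum_yZ(y)(-1)^{\lambda\cdot y}$.

\begin{lemma}\label{flat}
Let $D=2^d$ and $1\le\ell<D$. There exist functions $Z_1,\ldots,Z_\ell:\bF_2^d\to\bC$, all of whose values have modulus one, such that
\[
\bigl|\varepsilon_1\hat Z_1(\lambda)+\cdots+\varepsilon_\ell\hat Z_\ell(\lambda)\bigr|^2=\ell D
\]
for every $\lambda\in\bF_2^d$ and every choice of signs $\varepsilon_t=\pm1$.
\end{lemma}
\begin{proof}
If we adjoin a variable $u\in\{0,1\}$ and multiply each $Z_t$ by $\qi^u$, then all the transforms acquire the same factor $1\pm\qi$. So the assertion for $d$ implies the assertion for $d+1$. We may therefore assume that $D=2E$ with $E\le\ell<2E$. Put $C=\ell/E$ and
\[
q_c=\lceil cC\rceil-cC,\qquad p_c=C-q_c\qquad(0\le c\le E).
\]
These numbers are nonnegative and $q_0=q_E=0$. Since $1\le C<2$, each of the integers
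\[
\mu_c=p_c+q_{c+1}=\lceil (c+1)C\rceil-\lceil cC\rceil\qquad(0\le c<E)
\]
is $1$ or $2$. Their sum is $\ell$.

Let $\psi_0,\ldots,\psi_{E-1}$ be the characters of $\bF_2^{d-1}$ and let $\psi_E=\psi_0$. They take the values $\pm1$, and so the functions
\[
Y_c=\mu_c^{-1/2}\bigl(\sqrt{p_c}\,\psi_c+\qi\sqrt{q_{c+1}}\,\psi_{c+1}\bigr)\qquad(0\le c<E)
\]
have modulus one. Let $u$ be the last coordinate of $\bF_2^d$ and let $\zeta=(1+\qi)/\sqrt2$. If $\mu_c=2$, we take the two functions $Y_c\zeta$ and $Y_c\bar\zeta(-1)^u$. If $\mu_c=1$, we take the single function
\[
Y_c\,\qi^u=Y_c\,\frac{\zeta+\bar\zeta(-1)^u}{\sqrt2}.
\]
This defines $\ell$ functions of modulus one. Every signed sum of them has the form
\[
\frac1{\sqrt2}\sum_{c=0}^{E-1}\bigl(\sqrt{p_c}\,\psi_c+\qi\sqrt{q_{c+1}}\,\psi_{c+1}\bigr)\bigl(\pm\zeta\pm\bar\zeta(-1)^u\bigr).
\]
The coefficient of the character $\psi_c$ in this sum is $\zeta(\pm\sqrt{p_c}\pm\qi\sqrt{q_c})/\sqrt2$. The coefficient of $\psi_c(-1)^u$ has the same form with $\bar\zeta$ in place of $\zeta$. Hence every coefficient has squared modulus $C/2=\ell/D$. The values of the transform are $D$ times these coefficients.
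\end{proof}

The second lemma moves part of the sum in Lemma \ref{gauss} from $\bC$ to $\bC\qj$, where its phase can be prescribed. Fix $\kappa\in K$ with $\chi(\kappa)=-1$. Let $\alpha\in K$, and let $\nu$ be either $1$ or a unit quaternion in $\bC\qj$. For $\sigma,x\in K$ we define the unit quaternion
\[
\Delta_\sigma^{\alpha,\nu}(x)=\nu^{\tr(\kappa\sigma x)}\,\chi(\sigma x)\,e(\alpha\sigma x),
\]
where the exponent is read as the integer $0$ or $1$.

\begin{lemma}\label{switch}
Let $\sigma,\tau,b\in K$ with $\sigma\ne\tau$, and put
\[
S(\alpha,\nu)=\sum_{x\in K}\overline{\Delta_\tau^{\alpha,\nu}(x)}\,\Delta_\sigma^{\alpha,\nu}(x)\,e(bx).
\]
There exist $\beta,\gamma\in K$, independent of $\alpha$ and $\nu$, such that $S(\alpha,1)=\Gamma\bar\chi(\alpha+\beta)$ and, for $\nu\in\bC\qj$,
\begin{equation}\label{switcheq}
\begin{split}
S(\alpha,\nu)={}&\frac{1-e(\kappa(\alpha+\beta))}2\,\Gamma\bar\chi(\alpha+\beta)\\
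&+\frac{1+e(\kappa(\alpha+\gamma))}2\,\Gamma\bar\chi(\alpha+\gamma)\,\nu.
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
Let $\delta$ and $\beta$ be as in Lemma \ref{gauss}, and denote the sum in that lemma by $G(z)$. Clearly $S(\alpha,1)=G(\alpha)$.

Now let $\nu\in\bC\qj$, so that $\bar\nu=-\nu$. By checking the four values of the two exponents we find that
\[
\bar\nu^{\tr(\kappa\tau x)}\nu^{\tr(\kappa\sigma x)}=\frac{1+e(\kappa\delta x)}2+e(\kappa\tau x)\,\frac{1-e(\kappa\delta x)}2\,\nu .
\]
Moreover $\nu\chi(\sigma x)=\bar\chi(\sigma x)\nu=\chi(\sigma x)e(\sigma x)\nu$. With $w=(\sigma+\kappa\tau)/\delta$ we therefore have
\[
S(\alpha,\nu)=\frac{G(\alpha)+G(\alpha+\kappa)}2+\frac{G(\alpha+w)-G(\alpha+w+\kappa)}2\,\nu.
\]
Since $G(z)=\Gamma\bar\chi(z+\beta)$ and $\chi(\kappa)=-1$, formula (\ref{chi}) gives $G(z+\kappa)=-e(\kappa(z+\beta))G(z)$. This proves (\ref{switcheq}) with $\gamma=\beta+w$.
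\end{proof}

\begin{theorem}\label{construction}
Suppose that there is a real Hadamard matrix of order $h$. Let $D=2^d$ satisfy $D\le h<2D$, and let $N=2^r$ with $r\ge2d+2$. Then there are $N+1$ MUB in $\bH^n$, where $n=hDN$.
\end{theorem}
\begin{proof}
Take $\kappa=\theta_{2d+1}+\theta_{2d+2}$, so that $\chi(\kappa)=-1$. For $y\in\bF_2^d$ and $t=(v,s)\in\bF_2^d\times\bF_2$ put
\[
a(y)=\sum_{i=1}^dy_i(\theta_{2i-1}+\theta_{2i}),\qquad \alpha_t=\sum_{i=1}^dv_i\theta_{2i}+s\theta_{2d+2},
\]
and $\alpha(t,y)=\alpha_t+a(y)$. The map $a$ is linear, and
\begin{equation}\label{pairings}
\begin{gathered}
\chi(a(y))=(-1)^{y_1+\cdots+y_d},\\
\tr(\alpha_ta(y))=v\cdot y,\qquad \tr(\kappa\,\alpha(t,y))=s.
\end{gathered}
\end{equation}

Let $\ell=h-D$. Choose a subset $X\subset\bF_2^d$ of size $\ell$, and label the functions of Lemma \ref{flat} as $Z_v$, $v\in X$. (If $\ell=0$, no functions are needed.) The set
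\[
T=\{(v,0):v\in\bF_2^d\}\cup\{(v,1):v\in X\}
\]
has $h$ elements. For $t=(v,s)\in T$ and $y\in\bF_2^d$ define
\[
\nu(t,y)=\begin{cases}1&\text{if }v\notin X,\\ \chi(\alpha(t,y))\,Z_v(y)\,\qj&\text{if }v\in X.\end{cases}
\]

Index the given Hadamard matrix $H$ by $T$, and the coordinates of $\bH^n$ by $T\times\bF_2^d\times K$. Let $R$ be the real Hadamard matrix of order $n$ with entries
\[
R_{(t,y,x),(t',y',x')}=H_{t,t'}(-1)^{y\cdot y'}e(xx').
\]
For $\sigma\in K$ let $\Delta_\sigma$ be the diagonal matrix whose entry in position $(t,y,x)$ is $\Delta_\sigma^{\alpha(t,y),\nu(t,y)}(x)$, and put
\[
A_\sigma=n^{-1/2}\Delta_\sigma R.
\]
Each $A_\sigma$ is symplectic and unbiased to the identity matrix. It remains to show that $A_\sigma$ and $A_\tau$ are unbiased when $\sigma\ne\tau$.

Since $R$ is real, every entry of $nA_\tau^*A_\sigma$ has the form
\[
W=\sum_{t\in T}\varepsilon_t\sum_{y\in\bF_2^d}(-1)^{\lambda\cdot y}\,S\bigl(\alpha(t,y),\nu(t,y)\bigr),
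\]
where $\varepsilon_t=\pm1$, $\lambda\in\bF_2^d$, and $S$ is the sum in Lemma \ref{switch} for some $b\in K$. We must prove that $|W|^2=n$. Write $W=W_1+W_2\qj$ with $W_1,W_2\in\bC$. Let $\beta$ and $\gamma$ be given by Lemma \ref{switch}, and put
\[
s_1=1+\tr(\kappa\beta),\qquad s_2=\tr(\kappa\gamma).
\]
Consider $t=(v,s)$ with $v\in X$. By (\ref{pairings}), the first fraction in (\ref{switcheq}) is $1$ if $s=s_1$ and $0$ otherwise. The second fraction is $1$ if $s=s_2$ and $0$ otherwise.

It follows that the indices $t$ which contribute to $W_1$ form the set
\[
T_1=\{(v,0):v\notin X\}\cup\{(v,s_1):v\in X\},
\]
in which every $v\in\bF_2^d$ occurs exactly once. The function
\[
y\mapsto(-1)^{\lambda\cdot y}\,\bar\chi(a(y))\,e(\beta a(y))
\]
is a character, say $(-1)^{\lambda_1\cdot y}$. From (\ref{chi}) and (\ref{pairings}) we get
\begin{align*}
W_1&=\Gamma\sum_{t\in T_1}\varepsilon_t\sum_y(-1)^{\lambda\cdot y}\,\bar\chi(\alpha_t+\beta+a(y))\\
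&=\Gamma\sum_{t=(v,s)\in T_1}\varepsilon_t\,\bar\chi(\alpha_t+\beta)\sum_y(-1)^{(\lambda_1+v)\cdot y}.
\end{align*}
Only the term with $v=\lambda_1$ is nonzero. Thus $|W_1|^2=ND^2$.

The indices which contribute to $W_2$ are $t=(v,s_2)$ with $v\in X$. By (\ref{chi}) we have $\bar\chi(\alpha+\gamma)\chi(\alpha)=\bar\chi(\gamma)e(\gamma\alpha)$ for all $\alpha$. Define $\lambda_2$ by $(-1)^{\lambda_2\cdot y}=(-1)^{\lambda\cdot y}e(\gamma a(y))$. Then
\[
W_2=\Gamma\bar\chi(\gamma)\sum_{v\in X}\varepsilon_{(v,s_2)}\,e(\gamma\alpha_{(v,s_2)})\,\hat Z_v(\lambda_2).
\]
The coefficients in this sum are signs, so Lemma \ref{flat} gives $|W_2|^2=N\ell D$. We conclude that
\[
|W|^2=|W_1|^2+|W_2|^2=ND(D+\ell)=n.\qedhere
\]
\end{proof}

To reach every odd part we use a theorem of Seberry \cite{S}: for every integer $m>3$ there is a real Hadamard matrix of order $2^sm$ whenever $s>\lfloor2\log_2(m-3)\rfloor$.

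\begin{theorem}\label{main}
Let $n=2^km\ge2$ with $m$ odd. If $n\ge64m^{12}$, then
\[
M(n)>\frac n{4m^6}.
\]
Consequently $M(n)>n/(64m^{12})$ for every $k$.
\end{theorem}
\begin{proof}
There is a real Hadamard matrix whose order $h$ has odd part $m$ and satisfies $h\le2m^3$. For $m>3$ this follows from Seberry's theorem, and for $m=1,3$ we take $h=1,12$. Let $D=2^d$ with $D\le h<2D$, and put $N=n/(hD)$. If $n\ge64m^{12}$, then $n\ge4h^4\ge4hD^3$. Hence $N$ is a power of $2$ with $N\ge2^{2d+2}$, and Theorem \ref{construction} gives
\[
M(n)>N\ge\frac n{h^2}\ge\frac n{4m^6}.
\]
The last assertion is trivial when $n<64m^{12}$.
\end{proof}

In particular $M(n)=n^{1-o(1)}$ along any sequence of dimensions whose odd part is $n^{o(1)}$.

\begin{example}
A Hadamard matrix of order $12$ gives $n/96+1$ MUB for $n=3\cdot2^k$, $k\ge13$. One of order $28$ gives $n/448+1$ MUB for $n=7\cdot2^k$, $k\ge16$. Whenever a Hadamard matrix of order $4m$ exists, we obtain $M(n)>n/(16m^2)$ for all $n=2^km\ge1024m^4$.
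\end{example}

\section{Nearly Complete MUB}\label{near}

For $X\in M_n(\bH)$ let $\Tr X=2\sum_i\re X_{ii}$, as in \cite{CD}. Then $\Tr(XY)=\Tr(YX)$. We give $M_n(\bH)$ the real inner product $\langle X,Y\rangle=\frac12\Tr(X^*Y)$. The subspace $\pH$ of Hermitian matrices has dimension $n(2n-1)$. If $P$ and $Q$ are the projections onto unit vectors $x$ and $y$, then $\langle P,Q\rangle=|\langle x|y\rangle|^2$, and $PXP=\langle X,P\rangle P$ for $X\in\pH$.

Suppose that $s$ MUB are given, and let $\pP$ be the set of projections onto their $sn$ vectors. The matrices $P-I/n$ belonging to the $i$th basis span a subspace $V_i\subset\pH$ of dimension $n-1$. These subspaces are orthogonal to each other and to $I$, which is how the bound $2n+1$ is proved in \cite{CD}. Let $U$ be the orthogonal complement of $V_1\oplus\cdots\oplus V_s$ in $\pH$. Then $I\in U$ and $\dim U=n(2n-1)-s(n-1)$.

For a real subspace $V\subseteq\pH$ define $\Phi_V(X)=\sum_BBXB$, where $B$ runs over an orthonormal basis of $V$. This does not depend on the basis, and it is additive over orthogonal sums.

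\begin{lemma}\label{sumrule}
For all $X\in M_n(\bH)$,
\[
\Phi_U(X)+\sum_{P\in\pP}PXP=(\Tr X)I-X^*+\frac snX.
\]
\end{lemma}
\begin{proof}
Let $B$ run over the orthonormal basis of $M_n(\bH)$ consisting of the matrix units multiplied by $1,\qi,\qj,\qk$. By (\ref{quatid}),
\[
\sum_BBXB^*=2(\Tr X)I,\qquad \sum_BBXB=-2X^*.
\]
Both sums are unchanged if we pass to an orthonormal basis made of Hermitian and skew-Hermitian matrices. Adding them then gives $\Phi_{\pH}(X)=(\Tr X)I-X^*$.

The projections of the $i$th basis form an orthonormal basis of $V_i\oplus\bR I$, and $\Phi_{\bR I}(X)=X/n$. Therefore $\sum_i\Phi_{V_i}(X)=\sum_PPXP-(s/n)X$. The lemma follows from $\Phi_{\pH}=\Phi_U+\sum_i\Phi_{V_i}$.
\end{proof}

As in Weiner's treatment of the complex case \cite{W}, we find the missing basis by showing that $U$ is a commutative algebra.

\begin{theorem}\label{gap}
Every set of $2n$ MUB in $\bH^n$ extends to a complete set. The additional basis is unique up to order and multiplication of its vectors by unit quaternions. In particular, either $M(n)=2n+1$ or $M(n)\le2n-1$.
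\end{theorem}
\begin{proof}
Here $s=2n$ and $\dim U=n$. A Hermitian matrix $X$ lies in $U$ if and only if $\langle X,P\rangle=(\Tr X)/(2n)$ for all $P\in\pP$. For such $X$ we have $\sum_PPXP=(\Tr X)I$, and Lemma \ref{sumrule} gives $\Phi_U(X)=X$.

Let $B$ run over an orthonormal basis of $U$. Taking $X=I$ we get $\sum_BB^2=I$. Hence, for every $X\in U$,
\[
\sum_B\|BX-XB\|^2=\Tr\Bigl(X^2\sum_BB^2\Bigr)-\Tr\bigl(X\Phi_U(X)\bigr)=0.
\]
So the Hermitian matrices in $U$ commute, and they are diagonal in a common orthonormal basis of $\bH^n$. As $\dim U=n$, the space $U$ consists of all matrices which are real and diagonal in that basis.

A unit vector is unbiased to the given $2n$ bases if and only if its projection lies in $U$. This happens exactly for the unit multiples of the vectors of the new basis.
\end{proof}

We call a set of MUB $\{I,A_1,\ldots,A_{s-1}\}$ \emph{integral} if the entries of all the matrices $\sqrt nA_i$ lie in a subring of $\bH$ which is finitely generated as an abelian group. This holds, for example, when the entries belong to a finite group of unit quaternions.

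\begin{theorem}\label{integral}
If $n\equiv3\pmod4$, then an integral set of MUB in $\bH^n$ has at most $2n-1$ members.
\end{theorem}
\begin{proof}
Suppose that there is an integral set of $2n$ MUB, with entries in the ring $\mathcal R$ and with projections $\pP$. Let $\pP'$ be the set of projections of the basis supplied by Theorem \ref{gap}.

Identify $\bH\otimes_{\bR}\bC$ with $M_2(\bC)$. Quaternion conjugation becomes the adjugate, $M_n(\bH)\otimes_{\bR}\bC$ becomes $M_{2n}(\bC)$, and $\Tr$ becomes the ordinary trace. The map $X\mapsto X^*$ extends to a $\bC$-linear anti-automorphism $X\mapsto X^\sharp$, given on $2$ by $2$ blocks by $(X^\sharp)_{ab}=\adj X_{ba}$. For a complete set we have $U=\bR I$. Lemma \ref{sumrule}, extended by linearity, therefore gives
\begin{equation}\label{design}
\sum_{P\in\pP\cup\pP'}PXP=(\Tr X)I-X^\sharp+2X,\qquad X\in M_{2n}(\bC).
\end{equation}

Extend the $2$-adic valuation of the rationals to $\bC$, and let $\pO$ be the valuation ring. Odd integers are units of $\pO$, and $1/2\notin\pO$. The $\pO$-module spanned by $\mathcal R\pO^2$ in $\bC^2$ is finitely generated and torsion-free, hence free of rank two. It is stable under $\mathcal R$. After conjugating all blocks by one invertible matrix, which preserves $\Tr$ and $\sharp$, we may thus assume that $\mathcal R\subseteq M_2(\pO)$. As $n$ is odd, $\pP$ is then contained in
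\[
\Lambda=\{X\in M_{2n}(\pO):X^\sharp=X\}.
\]

We claim that $\pP'\subseteq\Lambda$ as well. The diagonal blocks of a matrix $X=X^\sharp$ are scalar matrices $x_aI_2$. Hence $\Tr\Lambda\subseteq2\pO$, and the bilinear form
\[
[X,Y]=\tfrac12\Tr(XY)=\sum_ax_ay_a+\sum_{a<b}\Tr(X_{ab}\adj Y_{ab})
\]
is unimodular on $\Lambda$. For $X\in\Lambda$ we have $PXP=[X,P]P$, and (\ref{design}) shows that
\[
\sum_{P\in\pP'}[X,P]P=(\Tr X)I+X-\sum_{P\in\pP}[X,P]P\in\Lambda.
\]
The eigenvalues of this matrix are the numbers $[X,P]$, $P\in\pP'$. They are integral over $\pO$ and so lie in $\pO$. Since this holds for all $X\in\Lambda$, the claim follows by unimodularity.

Now let $L=\diag(1,0,1,0,\ldots,1,0)$. Then $L^2=L$, $L^\sharp=I-L$ and $\Tr L=n$. Let $P\ne Q$ be projections from the same basis and put $Y=PLQ$. We have $Y^\sharp=-QLP$ and $YY^\sharp\in\Lambda$. Therefore
\[
\Tr(PLQL)+\Tr(QLPL)=-2\Tr(YY^\sharp)\in4\pO.
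\]
Letting $P$ and $Q$ run over the projections of one basis, we obtain
\[
n=\Tr L^2=\sum_{P,Q}\Tr(PLQL)\equiv\sum_P\Tr(PLPL)\pmod{4\pO}.
\]
We add these congruences over the $2n+1$ bases and apply (\ref{design}):
\[
(2n+1)n\equiv\Tr\bigl((nI-L^\sharp+2L)L\bigr)=n^2+2n\pmod{4\pO}.
\]
Thus $n(n-1)\in4\pO$. But $n(n-1)$ is twice an odd integer, so $1/2\in\pO$. This is a contradiction.
\end{proof}

\section{Open Problems}\label{openp}

We end with the statements that our results fall short of.

\begin{problem}
Is $M(n)=2n+1$ only when $n$ is a power of $2$?

Theorem \ref{integral} points in this direction for $n\equiv3\pmod4$. We do not know how to remove its hypothesis of integrality.
\end{problem}

\begin{problem}
Is there an absolute constant $c>0$ such that $M(n)\ge cn$ for all $n$?

Theorem \ref{main} gives a constant depending on the odd part of $n$, and it says nothing useful about odd $n$. A first step would be a linear lower bound for $n=p^km$, where $m$ and the odd prime $p$ are fixed.
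\end{problem}

\begin{problem}
For which $k$ does $\bH^{2^k}$ have infinitely many inequivalent complete sets of MUB?

There is a single class for $k=1$ by \cite{CD}, and there are uncountably many for $k=2$ by Theorem \ref{four}.
\end{problem}

\end{document}
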